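\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathcal E}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Rationality, degree and sectional genus]{On the rationality of varieties whose degree is large with respect to the sectional genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective variety of dimension $n\geq 3$, with arbitrary singularities, of degree $d$ and sectional geometric genus $g$. We prove that if $2d\geq 3g+10$, then $X$ is birational to the product of a surface with $\p^{n-2}$. In particular $X$ is rational if it is rationally connected. Both the constant $10$ and the ratio $3/2$ are optimal in every dimension.
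\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Castelnuovo and Enriques says that a surface of degree $d$, whose curve sections have geometric genus $g$, is ruled if $d>2g-2$. The search for similar criteria in higher dimension started with Fano and Morin. Their work has been put on solid ground by Campana--Flenner \cite{CaF} and Ciliberto--Fontanari \cite{CF}. It follows from \cite{CF} that a variety of dimension $n\geq3$ with $d>2g-2$, other than a cubic hypersurface, is birational to the product of a surface with $\p^{n-2}$ (for smooth varieties see also \cite[\S1]{IN}).

The borderline $d=2g-2$ is where the anticanonical models of Gorenstein Fano threefolds lie. The rationality of the singular ones has been studied by Prokhorov \cite{P0,P1,P2} and by Przyjalkowski--Cheltsov--Shramov \cite{PCS}. Developing ideas of Fano, Ciliberto \cite{Ci} proved that, if the singularities are canonical, such a threefold is rational for $g\geq17$. For $d<2g-2$ the surface sections may be of general type, and we know of no rationality criterion in the literature that involves only $d$ and $g$. Here we prove the following:

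\begin{theorem}\label{thm:main}
Let $X\subset\p^r$ be an irreducible complex projective variety of dimension $n\geq3$ and degree $d$, whose general curve section has geometric genus $g$. If
$$2d\geq 3g+10,$$
then $X$ is birational to $Z\times\p^{n-2}$ for some surface $Z$. In particular, $X$ is rational if and only if it is rationally connected.
\end{theorem}

Nothing is assumed on the singularities, the canonical class or the Picard group. The $2$--Veronese image of a smooth cubic threefold has $2d=3g+9$, and there are non--rational, rationally connected varieties with $2d=3g+3$ and $g$ arbitrarily large (see Remark \ref{rem:sharp}). On the line $d=2g-2$ the hypothesis reads $g\geq14$ (see Corollary \ref{cor:fano}).

The proof starts with the minimal model programme for a variety with a mobile linear system, in the spirit of \cite{Al,CaF,Me}. The necessary tools are in \S\ref{sec:prel}. The programme has three non--trivial outcomes. Pencils of Del Pezzo varieties are treated in \S\ref{sec:dp}, by means of a positivity theorem of Codogni--Patakfalvi \cite{CP}. Quadric bundles over a surface are treated in \S\ref{sec:quad}; the point there is that the absence of a section bounds the degree. The last outcome is a Fano variety, not necessarily Gorenstein. After an auxiliary criterion in \S\ref{sec:adj}, we deal with it in \S\ref{sec:fano}, by projecting from the centre of a divisor of minimal discrepancy. This is a variant of the projection from a plane in \cite[\S4]{Ci}; related arguments on non--Gorenstein threefolds occur in \cite{Al,P3}. In \S\ref{sec:end} we conclude the proof and discuss sharpness.

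\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We say that an $n$--dimensional variety is \emph{split} if it is birational to $Z\times\p^{n-2}$, with $Z$ a surface. A split, rationally connected variety is rational.

Let $W\to X$ be a desingularization, which we freely replace with a higher one, and let $L$ be the pull back of the hyperplane class. We may assume that $X$ is the image of $W$ via the complete system $|L|$. Linear sections are taken on $W$, and $T$ denotes a general threefold section. Where pseudoeffectivity is concerned, general means very general. We set
$$k=(K_W+(n-2)L)\cdot L^{n-1}=2g-2-d,\qquad \Phi=d-3k=4d-6g+6 .$$
These numbers are the same for $X$ and for its general linear sections. \emph{From now on we assume $2d\geq3g+10$, i.e., $\Phi\geq26$.}

Let $a$ be the least real number such that $K_W+aL$ is pseudoeffective, and set $\alpha=a-n+3$. Then $K_T+\alpha L$ is pseudoeffective. Intersecting with $L^2$ we find
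\begin{equation}\label{eq:alpha}
k\geq(1-\alpha)d,\qquad 26\leq\Phi\leq(3\alpha-2)d .
\end{equation}
So $\alpha>\frac23$, and if $\alpha\leq1$ then $k\geq0$ and $d\geq26$.

If $X$ is rationally connected, its sections of dimension at least $2$ are regular, by Kawamata--Viehweg vanishing. Then $H^0(W,L)\to H^0(T,L)$ is surjective, and Riemann--Roch on a curve section gives
\begin{equation}\label{eq:h0}
h^0(T,L)\geq d-g+3,\qquad\text{where}\quad d-g\geq\frac{d+10}3 .
\end{equation}

\subsection{Mori fibre spaces}
Given a birational morphism $q:W\to Y$, we write $H'=q_*H$. We say that a nef $\Q$--divisor $H$ on $W$ is \emph{terminal over $Y$} if $K_Y$ and $H'$ are $\Q$--Cartier and
$$K_W+H=q^*(K_Y+H')+E,$$
where $E$ is effective and its support is the exceptional locus of $q$. By the negativity lemma $q^*H'\geq H$, so $Y$ then has terminal singularities. For the same reason, if $H$ is a sum of nef divisors with $\Q$--Cartier images, any partial sum is terminal over $Y$.

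\begin{lemma}\label{lem:mmp}
Up to replacing $W$ with a higher model, the following hold.
\begin{enumerate}
\item[(i)] Let $H$ be a semiample $\Q$--divisor with $K_W+H$ not pseudoeffective. There is a birational morphism $W\to Y$ to a Mori fibre space $Y\to Z$, such that $H$ is terminal over $Y$ and $-(K_Y+H')$ is ample over $Z$.
\item[(ii)] The number $a$ is rational. There is a birational morphism $q:W\to Y$ to a Mori fibre space $Y\to Z$ with terminal singularities, such that $K_Y+aL'$ is numerically trivial over $Z$ and $K_W+aL\geq q^*(K_Y+aL')$. In particular $(n-3)L$ is terminal over $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \cite{BCHM}. For (i), run a $(K_W+H)$--MMP. Each contracted divisor, and each exceptional divisor over the smooth variety $W$, has positive coefficient in $E$.

For (ii), $a$ is rational by \cite[Cor.~1.1.7]{BCHM}. A $(K_W+aL)$--MMP ends with a terminal variety $Y_0$ on which $K_{Y_0}+aL'$ is semiample and not big. Let $Y_0\to U$ be the associated fibration. A $K_{Y_0}$--MMP over $U$ is crepant for $K_{Y_0}+aL'$ and ends with the required Mori fibre space. The last assertion holds because $n-3<a$.
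\end{proof}

We will apply the next lemma to $Y$ or to a general fibre of $Y\to Z$.

\begin{lemma}\label{lem:ladder}
Let $q:W\to Y$ be a desingularization and let $H_1,\ldots,H_s$, with $s<\dim Y$, be base point free linear systems on $W$. Assume that the $H_i'$ are $\Q$--Cartier and ample, and that $\sum H_i$ is terminal over $Y$. Then the intersection $V$ of general members of the $H_i$ is irreducible, $V'=q(V)$ is normal with terminal singularities, and $K_{V'}=(K_Y+\sum H'_i)|_{V'}$. The image of the exceptional locus of $q$ meets $V'$ in codimension at least $2$.
\end{lemma}

\begin{proof}
Let $V_1\in H_1$ be general and $Y_1=q(V_1)$. We have $K_W+V_1=q^*(K_Y+Y_1)+E_1$, with $E_1\geq E$ exceptional. So $(Y,Y_1)$ is plt and $Y_1$ is normal \cite[Prop.~5.51]{KM}. It is connected, being ample. Since $Y$ is smooth in codimension $2$, adjunction holds and gives $K_{V_1}=q^*K_{Y_1}+E_1|_{V_1}$. Pushing forward, we see that $E_1|_{V_1}$ is exceptional over $Y_1$. Hence $V_1\to Y_1$ and $H_2,\ldots,H_s$ verify the hypotheses, and we conclude by induction.
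\end{proof}

\subsection{Generic sections}\label{ssec:gen}
The following device is classical. Let $F$ be a smooth projective variety over a field $\K\supseteq\C$, with a big and base point free linear system. Let $V$ be a smooth, geometrically irreducible intersection of $s<\dim F$ members. Suppose that $\Xi\subset V$ lies in a further member, not containing $V$. These $s+1$ members define a dominant map $F\dashrightarrow\p^s$. Its generic fibre $V_\eta$, which we call a \emph{generic section}, is defined over $\K(t_1,\ldots,t_s)$. It contains $\Xi$ and specializes to $V$, so it inherits all open properties of $V$. If $V_\eta$ is rational over its field of definition, then $F$ is rational over $\K$.

If the $\K$--points of $F$ are dense, we can take for $\Xi$ a general point, so that $V_\eta$ has a general rational point. This applies if $\K=\C$. It also applies if $\K$ is the function field of a curve and $F$ is rationally connected \cite{GHS,KMM}, which is the case when the surface sections of $F$ are geometrically rational.

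Recall that a smooth, geometrically rational surface with $K^2\geq5$ and with a rational point is rational over its ground field \cite{Is}. This includes the conic bundles over $\p^1$ with a rational point and at most three degenerate geometric fibres.

\subsection{Two lemmas on surfaces}
A \emph{ruling} of a smooth projective surface $Z$ is a morphism to a curve with general fibre $\phi\cong\p^1$.

\begin{lemma}\label{lem:surf}
Let $D$ be a nef and big divisor on $Z$ with $-6K_Z\cdot D-D^2\geq78$. Then either $Z$ has a ruling with $D\cdot\phi\leq5$, or $D$ is the pull back of a divisor via a birational morphism $Z\to\p^2$ and $-6K_Z\cdot D-D^2\leq81$.
\end{lemma}

\begin{proof}
Contract, as long as possible, $(-1)$--curves having degree $m\leq5$ with respect to $D$. At each step $D$ stays nef and $\theta=-6K_Z\cdot D-D^2$ increases by $m(6-m)$. Since $6K_Z+D$ is not nef, we end with $\p^2$ or with a $\p^1$--bundle such that $j=D\cdot\phi\leq11$. On $\p^2$ one has $\theta\leq81$, so $m=0$ at each step.

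On a $\p^1$--bundle over a curve of genus $b$ one has
$$\theta=\Big(\frac6j-1\Big)D^2+12j(1-b).$$
Suppose $j\geq6$, where on $\mathbb F_0$ we choose the ruling with smaller $j$. Then $b=0$. On $\mathbb F_e$ we have $D^2=ej^2+2ij$, where $i$ is the degree of the minimal section. Here $i\geq j$ if $e=0$, and $i\geq6$ if $e=1$. So $D^2\geq2j^2$ and $\theta\leq24j-2j^2\leq72$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $Z\to B$ be a ruling and let $\Gamma$ be a $\Q$--divisor with coefficients in $[0,1]$ and $\Gamma\cdot\phi\geq2$. Then $K_Z+\Gamma+2\phi$ is pseudoeffective.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is horizontal and $\Gamma\cdot\phi=2$. A reducible fibre contains two $(-1)$--curves or a multiple one, hence a $(-1)$--curve $e$ with $\Gamma\cdot e\leq1$. Contracting such curves we reduce to the case of a $\p^1$--bundle. Then $K_{Z/B}+\Gamma\equiv x\phi$, and it suffices to see that $x\geq0$. If there is no negative section, $-K_{Z/B}$ is nef with square zero, and $2x=-K_{Z/B}\cdot\Gamma\geq0$. If there is a section with square $-c<0$, intersect with the nef class $\sigma$ orthogonal to it such that $\sigma\cdot\phi=1$. We have $K_{Z/B}\cdot\sigma=-c$. The other components of $\Gamma$ have total degree at least $1$ on $\phi$, so $\Gamma\cdot\sigma\geq c$.
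\end{proof}

\section{Pencils of Del Pezzo varieties}\label{sec:dp}

\begin{proposition}\label{prop:dp}
Let $W\to B$ be a fibration over a curve and let $G$ be a general surface section of a general fibre. Assume that $G$ is rational, that $K_G+L$ is pseudoeffective and that $(K_G+L)\cdot L=0$. Then $X$ is birational to $B\times\p^{n-1}$.
\end{proposition}

\begin{proof}
After contracting the $(-1)$--curves orthogonal to $L$, the divisor $K_G+L$ becomes nef, hence trivial by the Hodge index theorem. So the normalization $G_0$ of the image of $G$ in $\p^r$ is a Del Pezzo surface with Du Val singularities, of degree $\delta\geq3$.

If $\delta\geq5$ we conclude by \S\ref{ssec:gen}. Suppose that $\delta=3$ and $G_0$ has a singularity other than $A_1,A_2$, or that $\delta=4$ and it has a singularity other than $A_1$. There is only one such point, because the root system $E_6$ does not contain $2A_3$ and $D_5$ does not contain $2A_2$. On a generic section this point is therefore rational. Projection from it is birational onto a plane, or onto a quadric with a smooth rational point, and we conclude again.

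We show that the remaining cases contradict $\Phi\geq26$. In these cases $G_0$ is GIT semistable, hence K--semistable by \cite{OSS,BLX}. Let $T_1\to B$ be a relative minimal model for $K_T+L$, let $L_1$ be the image of $L$, and let $F$ be a general fibre. The divisor $L$ is terminal over $T_1$, and $T_1$ is smooth at the generic point of any curve. So the image of $|L|$ has no base curves. Thus $L_1$ is nef, $L_1^3\geq d$ and $L_1^2\cdot F=\delta$. Moreover $K_{T_1}+L_1$ is relatively semiample and trivial on $F$, so $K_{T_1}+L_1\equiv eF$ for some $e\in\Q$. Then $k\geq e\delta$, and
$$\Phi\leq L_1^3-3e\delta=(-K_{T_1})^3\leq(-K_{T_1/B})^3+6\delta .$$

Codogni and Patakfalvi \cite{CP} prove that $(-K_{\mathcal X/B})^{\dim\mathcal X}\leq0$ for a normal projective variety $\mathcal X$ fibred over a smooth curve $B$, if $-K_{\mathcal X/B}$ is $\Q$--Cartier and relatively ample and the general fibre is K--semistable. We apply this to the relative anticanonical model of $T_1$, whose general fibre is $G_0$. We get $\Phi\leq6\delta\leq24$, a contradiction.
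\end{proof}

\section{Quadric bundles over a surface}\label{sec:quad}

\begin{proposition}\label{prop:quad}
Assume $\alpha\leq1$. If $X$ has a rational fibration over a surface $Z$ whose general fibre is a quadric, then $X$ is split.
\end{proposition}

\begin{proof}
We argue by contradiction. The generic quadric has no smooth point over $\C(Z)$, otherwise it would be rational. As $\C(Z)$ is a $C_2$ field, it is a cone over an anisotropic quadric of rank $\rho\in\{3,4\}$. Then $X$ is birational to the product of a general $\rho$--dimensional section with $\p^{n-\rho}$. So we may assume $n=\rho$.

Choose $Z$ smooth and projective, such that the family of quadrics gives a morphism from $Z$ to the Hilbert scheme. Choose $W$ dominating the total space of this family, with $f:W\to Z$. Every fibre of $f$ has image of dimension at most $n-2$ in $\p^r$.

Let $\E=(f_*L)^{\vee\vee}$, a vector bundle of rank $n$, and set $c_1=c_1(\E)$. The image $W_0\subset\p(\E)$ of $W$ is defined by a quadratic form $\psi\in H^0(\operatorname{Sym}^2\E\otimes\O_Z(J))$, for some divisor $J$.

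Off finitely many fibres $W_0$ is normal. Otherwise it is singular along a double hyperplane over the generic point of a curve $t=0$ of $Z$. There we can write, up to a unit, $\psi=x^2+txl+t^2\psi_2$, with $x$ part of a basis of $\E$. Then $x/t$ is integral, so it is a local section of $f_*L$, a contradiction.

A general curve section $C$ avoids any given finite set of fibres, as well as the singular locus of $W_0$. The class $D=f_*C$ is nef and big. Let $\Delta$ be the discriminant divisor of $\psi$. Let $\Delta_T$ be that of the conic bundle $T$, so $\Delta_T=\Delta$ if $n=3$. By adjunction on $\p(\E)$, the class $K_{W_0}+(n-2)L$ is the pull back of $M=K_Z+c_1+J$. We have
$$D\sim2c_1+J,\qquad\Delta\sim2c_1+nJ,\qquad\Delta_T\sim2c_1+3J,$$
and therefore
\begin{equation}\label{eq:M}
k=M\cdot D,\qquad M\equiv K_Z+\tfrac14(D+\Delta_T).
\end{equation}
Set $s=D^2$ and $u=-K_Z\cdot D$.

\begin{claim}\label{cl:deg}
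One has $4(n-1)d\leq ns+(n-2)\min\{s,D\cdot\Delta\}$. In particular $s\geq2d\geq52$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\mathcal F$ be a torsion free quotient of $\E$ of rank $e$. Since $\psi$ is anisotropic, its restriction to $\mathcal F^\vee$ has non--zero discriminant. So $2c_1(\mathcal F)+eJ$ is effective.

Let $A$ be ample on $Z$, let $\Gamma\in|mA|$ be general with $m$ large and divisible, and set $W_\Gamma=f^{-1}(\Gamma)$. By the restriction theorem \cite{MR}, all quotients of $\E|_\Gamma$ have slope at least $-\frac12J\cdot\Gamma$. As $L$ is nef, $L-tf^*A$ is nef on $W_\Gamma$ for
$$t\leq\beta:=\max\Big\{0,\,-\frac{J\cdot A}{2A^2}\Big\}.$$
Let $m\,v(t)$ be the volume of $L-tf^*A$ on $W_\Gamma$. For $t\leq\beta$ we get $v(t)=D\cdot A-2(n-1)tA^2$. Since $D-\Delta\sim-(n-1)J$, we have
$$w:=v(\beta)=\min\{D\cdot A,\Delta\cdot A\}.$$
The function $v^{1/(n-1)}$ is concave where it is positive. Hence, if $w>0$,
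$$v(t)\leq w\max\Big\{0,\,1-\frac{2A^2(t-\beta)}w\Big\}^{n-1}\qquad\text{for }t\geq\beta .$$
If $w=0$, then $v(t)=0$ for $t\geq\beta$. The volume of $L$ is $n$ times the integral of the restricted volumes along $W_\Gamma$ \cite[Cor.~4.25]{LM}, so
$$d\leq n\int_0^\infty v(t)\,dt\leq\frac{n(D\cdot A)^2+(n-2)w^2}{4(n-1)A^2}.$$
Now let the ray of $A$ tend to that of $D$.
\end{proof}

\begin{claim}\label{cl:rul}
The surface $Z$ has a ruling with $D\cdot\phi\leq5$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let first $n=3$. Let $R\leq\Delta$ be the ramification curve of the Brauer class of the generic conic. We prove that $K_Z+\frac58R$ is pseudoeffective, by a standard argument (compare \cite{P4}).

A smooth rational component of $R$ meets the rest of $R$ in at least two points, because the residue defines a non--trivial double cover of it. So $K_Z+R$ is non--negative on all components of $R$. It follows that any curve negative for $K_Z+\frac58R$ is negative for $K_Z$. Thus the MMP for $K_Z+\frac58R$ (see \cite{Fu1}) contracts only $(-1)$--curves. If this divisor is not pseudoeffective, we end with a ruling such that $R\cdot\phi\leq3$, or with $\p^2$ and $\deg R\leq4$. In the latter case the lines through a general point of $R$ (any point, if $R=0$) give such a ruling. Over the function field of its base, $X$ is birational to a conic bundle with at most three degenerate fibres. Then $X$ is split by \S\ref{ssec:gen}, a contradiction.

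Hence $D\cdot\Delta\geq\frac85u$. By \eqref{eq:M} and Claim \ref{cl:deg},
$$26\leq\Phi\leq3u-\tfrac38s-\tfrac58D\cdot\Delta\leq2u-\tfrac38s .$$
So $6u-s\geq78+\frac s8>81$, and Lemma \ref{lem:surf} applies.

Let now $n=4$. Then $k=-u+\frac13s+\frac16D\cdot\Delta$, and Claim \ref{cl:deg} gives $d\leq k+u$. Therefore
$$6u-s=3u-3k+\tfrac12D\cdot\Delta\geq3\Phi+3k+\tfrac12D\cdot\Delta\geq78+\tfrac12D\cdot\Delta .$$
If the ruling does not exist, Lemma \ref{lem:surf} says that $D\cdot\Delta\leq6$ and that $D$ is the pull back of a plane curve. This curve has degree at least $8$, since $s\geq52$. So $\Delta$ is contracted by $Z\to\p^2$. The discriminant and the Clifford invariant of the generic quadric are then unramified on $\p^2$, hence trivial. Thus the quadric is isotropic, a contradiction.
\end{proof}

Let $Z\to B$ be this ruling and $j=D\cdot\phi\leq5$. A general surface section $G$ of a general fibre of $W\to B$ is a conic bundle over $\phi$. It has degree $j$, the divisor $K_G+L$ is pseudoeffective, and $(K_G+L)\cdot L=2M\cdot\phi$. By Proposition \ref{prop:dp} we must have $M\cdot\phi\geq1$. So $G$ has sectional genus at least $2$, whence $j\in\{4,5\}$. By \eqref{eq:M},
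$$\Delta_T\cdot\phi=4M\cdot\phi+8-j\geq7 .$$
Moreover $(\Delta_T)_{\rm red}\cdot\phi\geq4$, otherwise $X$ would be split by \S\ref{ssec:gen}.

Let $\Gamma_0$ be obtained from $\frac14\Delta_T$ by lowering to $1$ all coefficients larger than $1$. The two inequalities above imply $\Gamma_0\cdot\phi\geq\frac74$. Apply Lemma \ref{lem:pos} to $\Gamma_0+\frac1{4j}D$, where $D$ is represented by an average of general curves $f_*C$. Intersecting with $D$ and using \eqref{eq:M} we find
$$k\geq\frac s4-\frac s{4j}-2j,\qquad\text{hence}\qquad\Phi\leq\frac s2-3k\leq6j-\frac{j-3}{4j}\,s .$$
Since $s\geq52$, this is less than $26$ for $j=4,5$, the final contradiction.
\end{proof}

\section{A criterion via adjunction}\label{sec:adj}

The next proposition is a version for two linear systems of the results in \cite{CaF,CF}. It makes no use of $L$ or of the hypothesis on $\Phi$.

\begin{proposition}\label{prop:adj}
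Let $W$ be a smooth projective variety of dimension $n\geq3$, and let $H,N$ be base point free linear systems on $W$, with $H$ big. Let $T$ be the intersection of $n-3$ general members of $H$. Assume that $K_W+(n-3)H+N$ is not pseudoeffective and, if $W$ is rationally connected, that $h^0(T,N)\geq9$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $W$ is split;
\item[(ii)] $n\geq4$ and $W$ is birational to $T\times\p^{n-3}$;
\item[(iii)] $N$ is composed with a rational fibration $W\dashrightarrow Z$ over a curve or a surface, and in the latter case the general fibre of $T\dashrightarrow Z$ is a rational curve.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:mmp}(i) to $(n-3)H+N$. The divisor $\Theta=-K_Y-(n-3)H'-N'$ is ample over $Z$. Let $F$ be a general fibre of $Y\to Z$ and $m=\dim F$. On $F$, the divisor $H'$ is ample and $N'$ is ample or trivial. We cut $F$ by means of Lemma \ref{lem:ladder}.

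Suppose $m\leq n-2$. The intersection $C$ of $F$ with $m-1$ general members of $H'$ is a smooth curve, along which $W\to Y$ is an isomorphism. One has
$$\deg K_C<-(n-2-m)H\cdot C-N\cdot C .$$
So $C\cong\p^1$ and $(n-2-m)H\cdot C+N\cdot C\leq1$. If $m<n-2$, then $m=n-3$ and $H\cdot C=1$. The generic fibre is then birational to $\p^{n-3}$ and $Z$ is birational to $T$, so (ii) holds. If $m=n-2$ and $N\cdot C=1$, the generic curve section is a conic with a divisor of odd degree, so (i) holds. If $m=n-2$ and $N\cdot C=0$, then (iii) holds.

Suppose $m=n-1$. If $N'$ is trivial on $F$, then (iii) holds. Otherwise a surface section of $F$ is smooth, and its anticanonical class $\Theta+N'$ is the sum of two proportional ample classes. So it is $\p^2$ or $\p^1\times\p^1$, and (i) holds by \S\ref{ssec:gen}.

Suppose finally $m=n$. Then $W$ is rationally connected \cite{Zh}. Let $T'\subset Y$ be the image of a generic threefold section, with a general rational point $p$. We prove that $T'$ is rational over its ground field. A general member $\Sigma$ of $N'$ on $T'$ is a smooth Del Pezzo surface with $-K_\Sigma=\Theta|_\Sigma$. Set $\delta=K_\Sigma^2$. If $\delta\geq5$, we take a pencil of such surfaces through $p$ and conclude by \S\ref{ssec:gen}.

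If $\delta\leq4$, the class $K_\Sigma$ is primitive, so $N'|_\Sigma\sim-\mu K_\Sigma$ for an integer $\mu\geq1$. By Kawamata--Viehweg vanishing and duality, $H^1$ vanishes on $T'$ for every $\Q$--Cartier Weil divisor numerically proportional to $\Theta$. So sections of these divisors lift from $\Sigma$ to $T'$ (see \cite[Prop.~5.26]{KM} for the restriction sequence). It follows that $N'\sim\mu\Theta$ and
$$9\leq h^0(T',N')=2+\tfrac12\mu(\mu+1)\delta .$$
Thus $\mu\geq4,3,2,2$ for $\delta=1,2,3,4$ respectively.

Let $\sigma$ be the equation of $\Sigma$, an element of degree $\mu$ in $\bigoplus_iH^0(T',i\Theta)$. The quotient of this ring by $\sigma$ is the anticanonical ring of $\Sigma$. The latter is a complete intersection, with relations of degrees $6$, $4$, $3$, $(2,2)$ respectively. These degrees are less than $2\mu$, so the lifted relations, which define $T'$, are at most linear in $\sigma$. If $\sigma$ did not occur in them, $T'$ would be the cone over $(\Sigma,-\mu K_\Sigma)$, which is not terminal. So we can eliminate $\sigma$. Then $T'$ is birational to $\p(1,1,2,3)$, to $\p(1,1,1,2)$, to $\p^3$, or to a quadric with a smooth rational point.
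\end{proof}

\section{The Fano case}\label{sec:fano}

In this section we assume that $\alpha\leq1$ and that the base $Z$ in Lemma \ref{lem:mmp}(ii) is a point. So $Y$ is a $\Q$--factorial terminal Fano variety of Picard number one, $-K_Y\equiv aL'$, and $X$ is rationally connected. We may assume that the exceptional divisor $E$ of $q$ has simple normal crossings.

Set $A_Y=-K_Y-(n-3)L'$. There is a dense open set of threefold sections $T\subset W$, which we call \emph{good}, with the following properties:
\begin{enumerate}
\item[(a)] $T$ is smooth, irreducible and transversal to the strata of $E$;
\item[(b)] $T'=q(T)$ is a terminal Fano threefold, with $A:=-K_{T'}=A_Y|_{T'}\equiv\alpha L'$;
\item[(c)] $E\cap T$ is exceptional over $T'$, and $K_T+\alpha L\geq q^*(K_{T'}+\alpha L')\equiv0$;
\item[(d)] the sections of $A$ and of $L'$ on $T'$ lift to $Y$.
\end{enumerate}
Properties (b) and (c) follow from Lemmas \ref{lem:mmp} and \ref{lem:ladder}. Property (d) follows from Kawamata--Viehweg vanishing on the successive sections. Since $q^*L'\geq L$ and both are nef, \eqref{eq:alpha} gives
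\begin{equation}\label{eq:V}
V:=A^3\geq\alpha^3d\geq\frac{26\alpha^3}{3\alpha-2}\geq26 .
\end{equation}

\subsection{Gorenstein sections}

\begin{proposition}\label{prop:gor}
If the general $T'$ is Gorenstein, then $X$ is rational.
\end{proposition}

\begin{proof}
The divisor $L'$ is Cartier on $T'$ \cite[\S5]{Ka1}, and $\operatorname{Pic}(T')$ is torsion free. If $T'$ has Fano index at least $3$, it is $\p^3$ or a quadric \cite{Sh}. A generic section with a smooth rational point is then rational, and so is $X$. This settles the case $\alpha<1$, because a fraction strictly between $\frac23$ and $1$ has numerator at least $3$.

Let $\alpha=1$, so that $L'\sim A$ on $T'$. A canonical Gorenstein Fano threefold whose anticanonical system has base points has degree at most $22$ \cite{JR1}. By (d) and \eqref{eq:V}, the complete system $|L'|$ is therefore base point free on $Y$. We now take sections with respect to it; the general one is still terminal and Gorenstein.

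For a normal projective variety of dimension at least $4$, the class group is isomorphic to that of a general member of an ample, base point free system \cite{RS}. So $T'$ has Picard number one. It has a smoothing \cite{Na}, with the same degree and the same Picard group \cite{JR2}. By the classification of smooth Fano threefolds \cite{IP} and by \eqref{eq:V}, either $T'$ has index at least $3$, or it is a Del Pezzo threefold of degree $4$ or $5$.

In degree $5$, a generic section contains a pencil of quintic Del Pezzo surfaces through a rational point, so it is rational. In degree $4$, $T'$ is an intersection of two quadrics in $\p^5$ \cite{Sh}. A general hyperplane section of it contains a line $\Xi$, which lies in the smooth locus of $T'$. By \S\ref{ssec:gen} there is a generic section containing $\Xi$, and projection from $\Xi$ maps it birationally to $\p^3$.
\end{proof}

\subsection{Non--Gorenstein sections}

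\begin{proposition}\label{prop:nongor}
Assume that the general $T'$ is not Gorenstein. If $n\geq4$, assume also that Theorem \ref{thm:main} holds for threefolds. Then $X$ is split.
\end{proposition}

\begin{proof}
Fix a general $T$ and a point $y\in T'$ of index $\iota>1$. By \cite{Ka2} there is a divisor $\xi$ over $y$ with discrepancy $1/\iota$. It appears on $T$: since $T$ is smooth and $T'$ is terminal, all divisors exceptional over $T$ have discrepancy at least $1$. Thus $\xi\subset W$ is a surface, contained in exactly one component $E_0$ of $E$.

\begin{claim}\label{cl:three}
The surface $\xi$ imposes at most three conditions on $|L|$, and at most three conditions on $|\lfloor q^*A_Y\rfloor|$.
\end{claim}

\begin{proof}[Proof of the Claim]
We work on $T$. The fractional part of $q^*A$ has coefficient $1/\iota$ along $\xi$. Near $y$, every $\Q$--Cartier Weil divisor is a multiple of $K_{T'}$ \cite[\S5]{Ka1}. So the coefficient $\nu$ of $\xi$ in $q^*L'-L$ lies in $\frac1\iota\mathbb Z$. By (c) we have $\alpha\nu\leq1/\iota$, whence $\nu\leq1/\iota$. Therefore a member of either system contains $\xi$ as soon as its image on $T'$ has order at least $2/\iota$ along $\xi$.

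On the index one cover $(\widetilde\O,\mathfrak m)$ of $(T',y)$, the members of either system are defined by eigenfunctions with a fixed character. Each eigencoordinate has order at least $1/\iota$, so the elements of $\mathfrak m^2$ have order at least $2/\iota$. By the classification of terminal singularities \cite[\S6]{Re}, the eigenspaces of $\widetilde\O/\mathfrak m^2$ have dimension at most $3$.
\end{proof}

\begin{claim}\label{cl:big}
Either $X$ is split, or the members of $|L|$ containing $\xi$ define a generically finite map on $W$.
\end{claim}

\begin{proof}[Proof of the Claim]
Since $T$ is cut out by members containing $\xi$, it suffices to have generic finiteness on $T$. Suppose it fails. By \eqref{eq:h0} and Claim \ref{cl:three}, the image of $T$ is a curve or a surface of degree at least $d-g-2>d/3$. So the components of the general fibre have degree at most $2$. As $K_T+L$ is pseudoeffective, $T$ is not covered by lines. Hence these components are conics.

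In particular the image $\bar\xi$ of $\xi$ in $\p^r$ is not a point. Then $\bar\xi$ is a general linear section, of positive dimension, of the image $\bar E_0$ of $E_0$. So it spans the corresponding linear section of $\langle\bar E_0\rangle$. Our map on $T$ is thus the restriction of the projection of $X$ from $\langle\bar E_0\rangle$. Since $T$ is general, this projection has a two--dimensional image, and the components of its general fibre are quadrics. By Proposition \ref{prop:quad}, $X$ is split.
\end{proof}

We may assume the second alternative. Set $P=L$ if $\alpha=1$, and $P=\lfloor q^*A_Y\rfloor$ if $\alpha<1$. On a higher model $\widetilde W$ of $W$, let $H$ and $N$ be the base point free mobile parts of the subsystems of $|L|$ and $|P|$ formed by the members containing $\xi$. Then $H$ is big. The intersection $\widetilde T$ of $n-3$ general members of $H$ maps birationally to a good section $T_1\supset\xi$.

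\begin{claim}\label{cl:npe}
The divisor $K_{\widetilde W}+(n-3)H+N$ is not pseudoeffective.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise, restricting to $\widetilde T$ and pushing forward, $K_{T_1}+P-\xi$ is pseudoeffective. Now $K_W+(n-3)L+P$ is numerically equivalent to a $\Q$--divisor supported on $E$. Restricting to $T$, we see that the coefficient of $E_0$ in it is at most $1/\iota$. So $K_{T_1}+P-\xi$ is equivalent to an exceptional divisor having a negative coefficient along $\xi$. But a pseudoeffective exceptional divisor is effective \cite[Cor.~13]{KL}.
\end{proof}

Suppose $\alpha=1$. Then $N=H$ is big, and $h^0(\widetilde T,N)\geq d-g\geq12$. We apply Proposition \ref{prop:adj}. Case (iii) is impossible, and in case (ii) we use the theorem for threefolds. So $X$ is split.

From now on $\alpha<1$. Reid's Riemann--Roch formula \cite[\S10]{Re} reads
$$h:=h^0(T',A)=\frac V2+3-\ell,\qquad\ell=\sum\frac{b_i(r_i-b_i)}{2r_i},$$
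the sum being over the basket of $T'$. Moreover $24-\sum(r_i-1/r_i)=A\cdot c_2(T')$, and this is positive for every terminal Fano threefold \cite{IJL}. If all $r_i=2$, it follows that $\ell\leq\frac{15}4$. In general the $i$--th term of $\ell$ is at most $\frac16(r_i-1/r_i)$, with a difference of at least $\frac19$ if $r_i\geq3$. So in any case $\ell\leq\frac{35}9$, and
\begin{equation}\label{eq:h}
h\geq\frac V2-\frac89>12 .
\end{equation}
By (d) and Claim \ref{cl:three}, the restriction of $N$ to $\widetilde T$ is given by at least $h-3\geq10$ independent sections. So Proposition \ref{prop:adj} applies again, and we may assume that we are in case (iii).

We blow up further, so that the fibration is a morphism, and we still write $A$ for the pull back to $\widetilde T$ of the anticanonical class of $q(T_1)$. It is nef, and $A-N$ and $A-\alpha L$ are pseudoeffective. We will use the elementary inequalities
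\begin{equation}\label{eq:cubics}
234\alpha^3-117\alpha^2-318\alpha+212>0,\qquad 65\alpha^3-101\alpha+50>0 .
\end{equation}
The minima of these polynomials on $[\frac23,1]$ are attained near $0.86$ and $0.72$, and exceed $0.8$ and $1.5$ respectively.

\emph{Suppose that $N$ maps onto a surface.} Let $\gamma\cong\p^1$ be a general fibre of $\widetilde T\to Z$ and $\lambda=L\cdot\gamma$. By (c) we have $\alpha\lambda\geq2$, so $\lambda\geq3$. The image of $N$ has degree at least $h-5$, hence
$$V\geq A\cdot N^2\geq(h-5)\alpha\lambda .$$
If $\lambda\geq4$, then \eqref{eq:h} gives $(2\alpha-1)V\leq\frac{212}9\alpha$. Together with \eqref{eq:V}, this contradicts the first inequality in \eqref{eq:cubics}. So $\lambda=3$. The generic curve section of the generic fibre of $\widetilde W\to Z$ is then a conic with a divisor of odd degree, and $X$ is split.

\emph{Suppose that $N$ is composed with a pencil} $\widetilde W\to\p^1$ with connected fibres. Let $G$ be a general fibre on $\widetilde T$ and $j=L^2\cdot G$. Then
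$$V\geq A^2\cdot N\geq(h-4)\alpha^2j .$$
If $j\geq5$, then \eqref{eq:h} gives $(\frac52\alpha^2-1)V\leq25\alpha^2$. Together with \eqref{eq:V}, this contradicts the second inequality in \eqref{eq:cubics}. So $j\leq4$.

Let $a_G\leq\alpha$ be the least number such that $K_G+a_GL$ is pseudoeffective. If $a_G\leq\frac23$, a multiple of $K_G+\frac23L$ is effective. By the weak positivity of direct images of log pluricanonical sheaves \cite{Fu2}, $K_{\widetilde T}+2G+\frac23L$ is then pseudoeffective. Intersecting with $L^2$ we get $\Phi\leq6j\leq24$, a contradiction. So $\frac23<a_G<1$.

Apply the construction of Lemma \ref{lem:mmp}(ii) to the generic surface section $G_\eta$, over its ground field. The result is not a conic bundle, because $2/a_G$ is not an integer. So it is a smooth Del Pezzo surface with $-K\equiv a_GL'$. This forces it to be a form of $\p^2$, with $L'$ of degree $4$. As $4$ is prime to $3$, the form is trivial. Hence $G_\eta$ is rational, and so is $X$.
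\end{proof}

\section{The main theorem and its sharpness}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We run the argument first for $n=3$ and then for $n\geq4$. In the latter case it is thus enough to prove that $X$ is split or birational to $T\times\p^{n-3}$.

Suppose $\alpha>1$, so that $K_W+(n-2)L$ is not pseudoeffective. If $g=0$, then $X$ is a variety of minimal degree, hence rational. Otherwise $d-g\geq6$. By \eqref{eq:h0} we can apply Proposition \ref{prop:adj} with $H=N=|L|$. Case (iii) does not occur because $L$ is big, and we are done.

Suppose $\frac23<\alpha\leq1$. Take $Y\to Z$ as in Lemma \ref{lem:mmp}(ii), with general fibre $F$ of dimension $m$, and cut $F$ by means of Lemma \ref{lem:ladder}.

If $m\leq n-2$, a curve section $C$ of $F$ is smooth and rational, and
$$(\alpha+n-2-m)\,L\cdot C=2 .$$
If $m<n-2$, this implies $m=n-3$ and $L\cdot C=1$, so $X$ is birational to $T\times\p^{n-3}$. If $m=n-2$, it implies $L\cdot C=2$, and we apply Proposition \ref{prop:quad}.

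If $m=n-1$, a surface section $G'$ of $F$ is a smooth Del Pezzo surface with $-K_{G'}\equiv\alpha L'$. If $\alpha<1$, then $G'\cong\p^2$ and $X$ is split by \S\ref{ssec:gen}. If $\alpha=1$, let $G\subset W$ be the corresponding section. Then $K_G+L$ is pseudoeffective, and the curve sections of $G$ have genus at most $1$. So $(K_G+L)\cdot L=0$, and we apply Proposition \ref{prop:dp}.

If $m=n$, we apply Propositions \ref{prop:gor} and \ref{prop:nongor}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $V_3\subset\p^4$ be a smooth cubic threefold, with hyperplane class $H$. It is rationally connected and not rational \cite{CG}, so it is not split. Its image via $|2H|$ has $d=24$ and $g=13$, hence $2d=3g+9$. So the constant in Theorem \ref{thm:main} cannot be lowered.

Next, blow up a smooth plane section of $V_3$ and let $F$ be the class of the resulting pencil of cubic surfaces. The canonical class is $-H-F$. For $t\geq1$, the system $|H+tF|$ is very ample, with $d=9t+3$ and $g=6t+1$. So $2d=3g+3$, and the ratio $3/2$ cannot be lowered either, whatever the constant.

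Cones over these threefolds have the same $d$ and $g$, and are birational to $V_3\times\p^{n-3}$. A very general cubic threefold is not stably rational \cite{EGS}. Hence both assertions hold in every dimension $n\geq3$.
\end{remark}

Finally we go back to the borderline $d=2g-2$, where we recover \cite[Thm.~5.1]{Ci} with $14$ in place of $17$.

\begin{corollary}\label{cor:fano}
A rationally connected projective variety with $d\geq2g-2$ and $g\geq14$ is rational. In particular, so is any Gorenstein Fano threefold with canonical singularities of genus at least $14$.
\end{corollary}

\begin{proof}
One has $2d\geq4g-4\geq3g+10$. For a Fano threefold of this genus, $|-K_X|$ is base point free \cite{JR1}. If it is very ample, the first assertion applies. Otherwise the threefold is hyperelliptic, and it is rational by \cite[Thm.~1.5, Prop.~1.10]{PCS}.
\end{proof}

\begin{thebibliography}{BCHM}

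\bibitem[Al]{Al} V. Alexeev, \emph{General elephants of $\Q$--Fano 3--folds}, Compositio Math. 91 (1994).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BLX]{BLX} H. Blum, Y. Liu, C. Xu, \emph{Openness of K--semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[CaF]{CaF} F. Campana, H. Flenner, \emph{Projective threefolds containing a smooth rational surface with ample normal bundle}, J. Reine Angew. Math. 440 (1993).

\bibitem[Ci]{Ci} C. Ciliberto, \emph{On the rationality of certain Fano threefolds}, arXiv:2306.04486.

\bibitem[CF]{CF} C. Ciliberto, C. Fontanari, \emph{On varieties whose general surface section has negative Kodaira dimension}, arXiv:2305.08730.

\bibitem[CG]{CG} C. H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

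\bibitem[CP]{CP} G. Codogni, Zs. Patakfalvi, \emph{Positivity of the CM line bundle for families of K--stable klt Fano varieties}, Invent. Math. 223 (2021).

\bibitem[EGS]{EGS} P. Engel, O. de Gaay Fortman, S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[Fu1]{Fu1} O. Fujino, \emph{Minimal model theory for log surfaces}, Publ. RIMS 48 (2012).

\bibitem[Fu2]{Fu2} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. 75 (2017).

\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[IN]{IN} P. Ionescu, D. Naie, \emph{Rationality properties of manifolds containing quasi--lines}, arXiv:math/0304006.

\bibitem[Is]{Is} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).

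\bibitem[IP]{IP} V. A. Iskovskikh, Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[IJL]{IJL} M. Iwai, C. Jiang, H. Liu, \emph{Miyaoka type inequality for terminal threefolds with nef anti--canonical divisors}, arXiv:2303.00268.

\bibitem[JR1]{JR1} P. Jahnke, I. Radloff, \emph{Gorenstein Fano threefolds with base points in the anticanonical system}, Compositio Math. 142 (2006).

\bibitem[JR2]{JR2} P. Jahnke, I. Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. 269 (2011).

\bibitem[Ka1]{Ka1} Y. Kawamata, \emph{Crepant blowing--up of 3--dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).

\bibitem[Ka2]{Ka2} Y. Kawamata, \emph{The minimal discrepancy coefficients of terminal singularities in dimension 3}, appendix to V. V. Shokurov, \emph{3--fold log flips}, Russian Acad. Sci. Izv. Math. 40 (1993).

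\bibitem[KL]{KL} J. Koll\'ar, M. Larsen, \emph{Quotients of Calabi--Yau varieties}, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992).

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LM]{LM} R. Lazarsfeld, M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[MR]{MR} V. B. Mehta, A. Ramanathan, \emph{Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. 258 (1982).

\bibitem[Me]{Me} M. Mella, \emph{$\#$--minimal models of uniruled 3--folds}, Math. Z. 242 (2002).

\bibitem[Na]{Na} Y. Namikawa, \emph{Smoothing Fano 3--folds}, J. Algebraic Geom. 6 (1997).

\bibitem[OSS]{OSS} Y. Odaka, C. Spotti, S. Sun, \emph{Compact moduli spaces of Del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016).

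\bibitem[P0]{P0} Yu. Prokhorov, \emph{A remark on Fano threefolds with canonical Gorenstein singularities}, arXiv:math/0312012.

\bibitem[P1]{P1} Yu. Prokhorov, \emph{Rationality of Fano threefolds with terminal Gorenstein singularities, I}, arXiv:1907.05678.

\bibitem[P2]{P2} Yu. Prokhorov, \emph{Rationality of Fano threefolds with terminal Gorenstein singularities, II}, arXiv:2112.07001.

\bibitem[P3]{P3} Yu. Prokhorov, \emph{The degree of $\Q$--Fano threefolds}, Sb. Math. 198 (2007).

\bibitem[P4]{P4} Yu. Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys 73 (2018).

\bibitem[PCS]{PCS} V. Przyjalkowski, I. Cheltsov, C. Shramov, \emph{Hyperelliptic and trigonal Fano threefolds}, Izv. Math. 69 (2005).

\bibitem[RS]{RS} G. V. Ravindra, V. Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006).

\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1 (1987).

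\bibitem[Sh]{Sh} K.--H. Shin, \emph{3--dimensional Fano varieties with canonical singularities}, Tokyo J. Math. 12 (1989).

\bibitem[Zh]{Zh} Q. Zhang, \emph{Rational connectedness of log $\Q$--Fano varieties}, J. Reine Angew. Math. 590 (2006).

\end{thebibliography}

\end{document}
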